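\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\Flats}{Flats}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak g}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\kk}{\mathfrak k}
\newcommand{\Ro}{\mathbb R}
\newcommand{\Co}{\mathbb C}
\newcommand{\Qo}{\mathbb Q}
\newcommand{\Zo}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{probl}{Problem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{con}[prop]{Construction}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cluster-permutohedra of general Lie types]{Cluster-permutohedra and equivariant formality of isospectral manifolds in general Lie types}
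\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayzenberg and Buchstaber identified the face poset of a manifold of sparse isospectral Hermitian matrices with a cluster-permutohedron. We extend their theorem to every compact Lie group whose root system does not contain $C_3$, and show that this restriction is necessary. They also conjectured that, in every Lie type, an isospectral manifold is equivariantly formal exactly when its twin is a projective variety. We prove this in all simply laced types, where formality is detected by the homology of cluster-permutohedra in degrees at most three. Over the rationals we decide the conjecture for every simple group: it holds in types $A$, $D$, $E$ and $B_2$, and fails in all other types.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with a maximal torus $T$, root system $\Phi$ and Weyl group $W$. Its Lie algebra $\g$ is the sum of $\ttt$ and the real root planes $L_\alpha=L_{-\alpha}$. A \emph{pattern} is a subset $E\subseteq\Phi$ with $E=-E$. We study three objects attached to a pattern; all definitions are collected in Section~\ref{secDefs}.
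\begin{enumerate}
\item The \emph{isospectral manifold} $M_{E,\lambda}$. It is the intersection of $M_E=\ttt+\sum_{\alpha\in E}L_\alpha$ with the adjoint orbit of a generic $\lambda\in\ttt$, and it carries an action of $T$.
\item Its \emph{twin} $M'_{E,\lambda}\subseteq G/T$.
\item The \emph{cluster-permutohedron} $\Cl_E$, a poset of cosets in $W$, together with the larger poset $\Gr_E$, the \emph{graphicahedron}.
\end{enumerate}
For $G=U(n)$ a pattern is a graph, and $\Gr_E$ is the graphicahedron of~\cite{Graph}. In this case the five statements below form the main theorem of Ayzenberg and Buchstaber~\cite[Thm.~1]{AB}. Our first result determines the Lie types to which that theorem extends.

\begin{thm}\label{thmFaces}
Suppose that $\Phi$ has no subsystem of type $C_3$. Let $E$ be a pattern of girth $g$, and let $\lambda$ be generic.
\begin{enumerate}
\item The face poset of $M_{E,\lambda}$ is isomorphic to $\Cl_E$.
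\item The upper ideal of every minimal element of $\Cl_E$ is the geometric lattice $\Flats(E)$. The $1$-skeleton of $\Cl_E$ is the Cayley graph of $W$ for the reflections $s_\alpha$, $\alpha\in E$.
\item There is a Galois insertion $\Cl_E\hookrightarrow\Gr_E$ compatible with skeleta, and $(\Cl_E)_j$ is the core of $(\Gr_E)_j$ for $j<\rk E$.
\item $(\Cl_E)_{g-2}=(\Gr_E)_{g-2}$.
\item The action on $M_{E,\lambda}$ is $(g-1)$-independent.
\end{enumerate}
If $\Phi$ contains $C_3$, then for some pattern the distribution of fixed points among faces changes as $\lambda$ moves within a Weyl chamber.
\end{thm}

In~\cite{AB} the homology of cluster-permutohedra is used as an obstruction to equivariant formality. That paper asks which patterns give formal manifolds in a general Lie type~\cite[Problem~2]{AB}, and ends with the conjecture that the formal manifolds are exactly the twins of projective varieties with a Bia\l ynicki-Birula decomposition. Ayzenberg and Sorokin~\cite{AS} settled type $A$, using Roberts' theorem on indifference graphs and computer calculations for two graphs. Zhukov~\cite{Zh} considered the patterns $\{\pm e_i\pm e_j\mid ij\in\Gamma\}$ of type $D$. He proved that their formality implies formality of the Hermitian manifold of $\Gamma$, and that the converse fails. We know of no other classification results for this problem.

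Our main result treats all patterns in all simply laced types. In particular, it shows that the obstruction of~\cite{AB} is complete.

\begin{thm}\label{thmADE}
Let $\Phi$ be simply laced, $E$ a pattern, and $\lambda$ generic. The following are equivalent.
\begin{enumerate}
\item $M_{E,\lambda}$ is equivariantly formal over $\Qo$.
\item $M_{E,\lambda}$ is equivariantly formal over $\Zo$.
\item The twin $M'_{E,\lambda}$ is projective (Definition~\ref{defProj}).
\item $\widetilde H_i((\Cl_E)_{<s};\Qo)=0$ for all $s\in\Cl_E$ and $0\leqslant i\leqslant\min(\rk s-2,3)$.
\item No flat of $E$ is forbidden (Definition~\ref{defForb}).
\item $E$ is a Hessenberg pattern (Definition~\ref{defHess}).
\end{enumerate}
\end{thm}

The equivalence of (5) and (6) extends Roberts' theorem from graphs to simply laced root systems. The proof uses no computer calculations, so it also removes them from type $A$. For the remaining types we prove the following.

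\begin{thm}\label{thmConj}
Let $G$ be simple. The implication $(1)\Rightarrow(3)$ of Theorem~\ref{thmADE} holds for all patterns and all generic $\lambda$ if and only if $\Phi$ is simply laced or has type $B_2$. In types $C_n$ $(n\geqslant3)$, $F_4$ and $G_2$ the implication $(2)\Rightarrow(3)$ fails as well.
\end{thm}

Theorem~\ref{thmFaces} is proved in Section~\ref{secFaces}. In Section~\ref{secObstr} we extract combinatorial restrictions from acyclicity, and in Section~\ref{secClass} we classify the patterns obeying them, which gives Theorem~\ref{thmADE}. Section~\ref{secCounter} contains the counterexamples and the questions that remain open.

\section{Definitions}\label{secDefs}

\subsection{Posets related to a pattern}

The rank of a pattern is the dimension of its span. A \emph{flat} of $E$ is the intersection of $E$ with a linear subspace. Flats form a geometric lattice $\Flats(E)$. The \emph{girth} of $E$ is the least size of a linearly dependent set of pairwise nonproportional roots of $E$, or $+\infty$ if there is no such set.

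For a pattern $F$, let $\Phi_F$ be the smallest pattern which contains $F$ and is closed, that is, contains every root which is a sum of two of its elements. Then $M_{\Phi_F}$ is the Lie algebra of a compact connected subgroup $K_F\supseteq T$. We denote its Weyl group by $W_F$. If $\Phi$ is simply laced, $W_F$ is generated by the reflections $s_\alpha$, $\alpha\in F$. We write $G_\alpha$ for the three-dimensional subgroup corresponding to a root $\alpha$.

\begin{con}
The poset $\Gr_E$ consists of the pairs $(F,W_Fw)$, where $F\subseteq E$ is a pattern and $w\in W$, ordered by inclusion in both entries. The pairs in which $F$ is a flat form the subposet $\Cl_E$. In both posets the $j$-skeleton is defined by $\rk F\leqslant j$.
\end{con}

\begin{defin}\label{defHess}
A pattern $E$ is \emph{Hessenberg} if, for some positive system $\Phi_E^+$ of $\Phi_E$, the set $E\cap\Phi_E^+$ is a lower ideal in the root poset of $\Phi_E$.
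\end{defin}

\subsection{Toric topology}

Let $T$ act on a closed manifold $X$ with a finite nonempty fixed point set. A \emph{face} is a connected component of the fixed set of a subtorus which contains a $T$-fixed point. Its rank is the dimension of its generic orbit. Faces form a poset $S(X)$ under inclusion. The action is \emph{$j$-independent} if any $j$ or fewer tangent weights at a fixed point are linearly independent. For such actions, equivariant formality over $R$ amounts to $H^{\odd}(X;R)=0$, see~\cite[\S2.3]{AB}, and we use it in this form.

\begin{prop}[{\cite[Thm.~1]{AMS}}]\label{propAMS}
If $X$ is connected and orientable, the action is $j$-independent, and $H^{\odd}(X;\Qo)=0$, then $\widetilde H_i(S(X)_{<s};\Qo)=0$ for every face $s$ and all $i\leqslant\min(\rk s-2,j+1)$.
\end{prop}

\begin{defin}\label{defProj}
We call $X$ \emph{projective} if it is equivariantly diffeomorphic to a smooth complex projective variety, possibly disconnected, with an algebraic action of the complexification of $T$.
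\end{defin}

By~\cite{BB}, such a variety is paved by affine cells, one for each fixed point. The dimension of a cell is the number of complex tangent weights which are positive on a fixed generic vector of $\ttt$.

\subsection{Isospectral manifolds and their twins}

We call $\lambda\in\ttt$ \emph{generic} if it is regular and its orbit is transversal to $M_E$. By Sard's theorem this holds on an open dense set. Then $M_{E,\lambda}$ is a regular level set in the vector space $M_E$, so it is orientable. Its fixed points are the $w\lambda$, $w\in W$, and the tangent representation at each of them is $\sum_{\alpha\in E}L_\alpha$.

\begin{con}
Following~\cite{AB2}, put $Z=\{g\in G\mid \Ad_{g^{-1}}\lambda\in M_E\}$. The torus acts freely on $Z$ from either side, and $T\backslash Z=M_{E,\lambda}$. The twin is $M'_{E,\lambda}=Z/T$.

Every element of $M_E$ is $K_E$-conjugate to an element of $\ttt$, so $Z\subseteq N_G(T)K_E$. Hence $M'_{E,\lambda}$ is a disjoint union of translates of twins constructed in $K_E/T$ from elements of $W\lambda$. The same holds for any closed connected subgroup containing $K_E$.
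\end{con}

\begin{lem}\label{lemTwin}
If $H^{\odd}(M'_{E,\lambda};\Bbbk)=0$ for a field $\Bbbk$, then $H^{\odd}(M_{E,\lambda};\Bbbk)=0$, and conversely. If this holds for all fields, then $M_{E,\lambda}$ is equivariantly formal over $\Zo$.
\end{lem}

\begin{proof}
Both manifolds have equivariant cohomology ring $A=H^*_{T\times T}(Z;\Bbbk)$, which is finite over either copy of $H^*(BT;\Bbbk)$. Suppose that one manifold has no odd cohomology. Then $A$ is evenly graded and free over one copy, so it is Cohen--Macaulay of pure dimension $\dim T$. Therefore it is free over the other copy, and the cohomology of the other manifold is a quotient of $A$. The last claim follows from universal coefficients.
\end{proof}

\begin{lem}\label{lemHessProj}
The twin of a Hessenberg pattern is projective.
\end{lem}

\begin{proof}
We may assume $G=K_E$. Let $\mathfrak b$ be the Borel subalgebra of the positive system in Definition~\ref{defHess}. The space $H=\mathfrak b+M_E\otimes\Co$ is $\mathfrak b$-stable, and $H\cap\g=M_E$. Thus the twin is the regular semisimple Hessenberg variety $\{gB\mid\Ad_{g^{-1}}\lambda\in H\}$, which is smooth by~\cite{DPS}.
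\end{proof}

\subsection{Forbidden patterns}

Here $\Phi$ is simply laced, with $(\alpha,\alpha)=2$ for all roots. A \emph{triangle} in a pattern $F$ is a subset $\pm\{\alpha,\beta,\alpha+\beta\}\subseteq F$. A function $h\colon F\to\Ro$ is \emph{additive} if it is odd and $h(\alpha+\beta)=h(\alpha)+h(\beta)$ on every triangle. We call $F$ \emph{$2$-generated} if every additive function is the restriction of a linear one. This is the formality of the corresponding arrangement in the sense of Falk and Randell~\cite{FR}.

\begin{defin}\label{defForb}
A pattern is \emph{forbidden} if it is not $2$-generated or is isometric to one of the following, where roots are listed up to sign.
\begin{itemize}
\item The \emph{twisted $k$-cycle}, $k\geqslant3$: $e_1-e_2,\ldots,e_{k-1}-e_k,\ e_k+e_1$.
\item The \emph{kite}: the twisted $4$-cycle together with $e_1\pm e_3$.
\item The \emph{whirl}: the kite together with $e_2\pm e_4$.
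\item The \emph{bull}: $e_1-e_2,\ e_2-e_3,\ e_3-e_4,\ e_2\pm e_5,\ e_3\pm e_5$.
\item The type $A$ patterns of the \emph{net} (a triangle with a pendant edge at each vertex) and of the \emph{sun} (a triangle with a further triangle on each side).
\end{itemize}
\end{defin}

The twisted $3$-cycle is isometric to the pattern of the claw $K_{1,3}$. The whirl arises from the twisted $4$-cycle by completing each pair of consecutive roots to a triangle.

\section{The proof of Theorem~\ref{thmFaces}}\label{secFaces}

\begin{lem}\label{lemComp}
Suppose that $\Phi$ does not contain $C_3$, and let $F$ be a pattern. Two points of $W\lambda$ lie in the same component of $M_{F,\lambda}$ if and only if they are $W_F$-conjugate.
\end{lem}

\begin{proof}
The set $M_{F,\lambda}$ lies in a finite union of $K_F$-orbits, and each of these meets $\ttt$ in a single $W_F$-orbit. This gives necessity.

Let $W'$ be the group of all $w\in W$ such that $\mu$ and $w\mu$ are connected in $M_{F,\lambda}$ for every $\mu\in W\lambda$. For $\alpha\in F$, the sphere $G_\alpha\mu$ joins $\mu$ to $s_\alpha\mu$, so $s_\alpha\in W'$.

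Suppose that $\alpha,\beta\in F$ are short and $\gamma=\alpha-\beta$ is a long root. We claim that $s_\gamma\in W'$. The plane of these roots has type $B_2$ or $G_2$. In its Weyl group $U$, the subgroup $\langle s_\alpha,s_\beta\rangle$ has index two and does not contain $s_\gamma$. So it suffices to connect $\mu$ to $s_\gamma\mu$ for one point $\mu$ of each $U$-orbit. Choose $\mu$ with $\gamma(\mu)>0>\gamma(s_\alpha\mu)$. The sphere $G_\alpha\mu$ contains a point $h+x$ with $h\in\ttt$, $\gamma(h)=0$ and $x\in L_\alpha$. The group $G_\gamma$ fixes $h$ and preserves $L_\alpha+L_\beta$. Hence the connected set $G_\gamma(h+x)$ lies in $M_{F,\lambda}$. Applying a representative of $s_\gamma$, we see that it meets the sphere $G_\beta s_\gamma\mu$. The claim follows.

Let $\Psi\subseteq\Phi_F$ be the root system generated, under reflections, by $F$ and all such $\gamma$. It remains to see that $\Psi$ is closed. Only two short roots with a long difference can violate this, so we need consider only components of $\Phi$ of types $B_n$ and $G_2$. In $B_n$, the short roots of $\Psi$ are conjugate under its Weyl group by construction. They therefore lie in one irreducible component $B_m$ of $\Psi$, which contains their differences. In $G_2$, the only nonclosed subsystem is the set of all short roots. It cannot be $\Psi$, since we would have added a long root.
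\end{proof}

\begin{proof}[Proof of items (1)--(5)]
The fixed set of a subtorus in $M_{E,\lambda}$ is $M_{F,\lambda}$, where $F$ is the flat of roots vanishing on the subtorus, and every flat occurs. By Lemma~\ref{lemComp}, its components containing fixed points correspond to the cosets $W_Fw$. The flat is recovered from the tangent space at a fixed point. One face lies in another exactly when their flats are nested and they share a fixed point. This proves (1).

The elements above $(\varnothing,\{w\})$ are the pairs $(F,W_Fw)$, $F\in\Flats(E)$, and the cosets of rank one are $\{w,s_\alpha w\}$. This proves (2).

Replacing $F$ by the flat it spans defines a rank-preserving closure operator on $\Gr_E$ with image $\Cl_E$. This is the Galois insertion. By~\cite[\S2.1]{AB}, to identify the core it suffices to check that no element of $(\Cl_E)_j$ covers, or is covered by, exactly one element. A flat of corank at least two is covered by at least two flats. If a flat $F$ covers $F'$, then a coset of $W_F$ contains at least two cosets of $W_{F'}$. This proves (3).

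Every subpattern of rank at most $g-2$ is a flat, which gives (4). Item (5) follows from the description of the tangent weights.
\end{proof}

The last assertion of Theorem~\ref{thmFaces} follows by applying the next statement to a subgroup of type $C_3$.

\begin{prop}
Let $G=Sp(3)$ and $E=\{\pm(e_i+e_j)\mid i<j\}$. The poset $S(M_{E,\lambda})$ has two maximal elements for generic $\lambda$ near $(1,1,1)$, and one for generic $\lambda$ near $(2,1,0)$.
\end{prop}

\begin{proof}
Identify $M_E$ with the space of matrices $\left(\begin{smallmatrix}H&C\\ \bar C&-H\end{smallmatrix}\right)$, where $H=\diag(h_1,h_2,h_3)$ is real and $C$ is symmetric with zero diagonal. Put $c_1=C_{23}$, $c_2=C_{13}$, $c_3=C_{12}$. The torus can make $C$ real, and then the eigenvalues are plus and minus the singular values of $S=H+iC$. We have
\[
\det S=p-2ic_1c_2c_3,\qquad p=h_1h_2h_3+\textstyle\sum h_k|c_k|^2 .
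\]
The invariant spheres join the fixed points into two $W(D_3)$-orbits, distinguished by the sign of the $T$-invariant function $p$.

If $SS^*=1$, then $C^2$ is diagonal, so $c_1c_2c_3=0$ and $p=\pm1$. By compactness, $p$ has no zeros on $M_{E,\lambda}$ for $\lambda$ near $(1,1,1)$. Hence the two orbits lie in different components.

Let $q_1,q_2,q_3$ be the elementary symmetric functions of the eigenvalues of $SS^*$, so that $q_3=p^2+4c_1^2c_2^2c_3^2$. The functions $q_1,q_2,p,c_1,c_2,c_3$ are local coordinates near $S=\diag(2,1,0)$. For $\lambda$ near $(2,1,0)$, fix the corresponding values of $q_1,q_2,q_3$ and put $c_1=c_2=c_3=c$. The small closed curve $p^2+4c^6=q_3$ lies in $M_{E,\lambda}$ and joins the two orbits.
\end{proof}

\section{Acyclicity excludes forbidden patterns}\label{secObstr}

In this section and the next, $\Phi$ is simply laced.

\begin{prop}\label{propObstr}
Condition (4) of Theorem~\ref{thmADE} implies condition (5).
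\end{prop}

\begin{proof}
No pattern of rank at most two is forbidden. Let $F$ be a flat of rank $r\geqslant3$, and let $\rho$ be a real representation of $W_F$. This group acts on the poset of elements below $(F,W_F)$ by right multiplication. Equivariant homomorphisms from the augmented chain complex of this poset to $\rho$ form the complex
\[
C^{-1}=\rho^{W_F},\qquad C^p=\bigoplus_{F_0\subsetneq\cdots\subsetneq F_p\subsetneq F}\rho^{W_{F_0}} ,
\]
where the sum is over chains of flats. By assumption it is exact in degrees at most $\min(r-2,3)$.

\textbf{I.} Exactness in degree one has the following consequence: if a system of equations $(1-s_\alpha)v=v_\alpha$, $\alpha\in F$, has a solution $u_{F'}\in\rho$ on each proper flat $F'$, then it has a solution. Indeed, the differences $u_{F_1}-u_{F_0}\in\rho^{W_{F_0}}$ form a cocycle. It is the coboundary of some $(c_{F'})\in C^0$, and $u_{F'}-c_{F'}$ is independent of $F'$ and solves all the equations.

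Apply this to the reflection representation and $v_\alpha=h(\alpha)\alpha$, where $h$ is additive. By induction on rank, every flat is $2$-generated.

If $F$ is a twisted $k$-cycle, let $W_F=W(D_k)$ act on $\Ro^k$ through its quotient $\Sigma_k$. The system $v_i-v_{i+1}=1$, $i\in\Zo/k$, has the required form. Its proper subsystems are solvable and the whole system is not, a contradiction.

\textbf{II.} If $r\leqslant5$, the complex has cohomology only in degree $r-1$. Computing its Euler characteristic by Hall's formula for the M\"obius function $\mu$ of $\Flats(F)$, we obtain
\begin{equation}\label{eqEuler}
\sum_{F'\in\Flats(F)}(-1)^{\rk F'}\,|\mu(F',F)|\,\dim\rho^{W_{F'}}\geqslant0 .
\end{equation}
Let $\tau$ be the irreducible two-dimensional representation of $\Sigma_4$. For the five remaining patterns we choose $\rho$ as follows.
\begin{itemize}
\item Net and sun: the Specht modules of $\Sigma_6$ of shapes $(2,2,2)$ and $(3,3)$ respectively.
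\item Kite and whirl: the pullbacks under $W(D_4)\to\Sigma_4$ of $\tau$ and of the standard three-dimensional representation respectively.
\item Bull: the representation of $W(D_5)$ induced from the representation $\Ro e_5\otimes\tau$ of the stabilizer of the line $\Ro e_5$. Its restriction to $\Sigma_5$ is $(3,2)\oplus(2,2,1)$.
\end{itemize}
In the table, flats $F'$ are grouped by the type of $\Phi_{F'}$, where $D_2$ and $D_3$ denote the subsystems on two and three coordinates. We put $d=\dim\rho^{W_{F'}}$ and omit the types with $d=0$. In the row $m$, a term $a\cdot b$ stands for $a$ flats with $|\mu(F',F)|=b$.

{\footnotesize
\[
\begin{array}{l|ccccccc}
\text{net}&\varnothing&A_1&2A_1&3A_1\\
m&1{\cdot}2&3{\cdot}2+3{\cdot}1&3{\cdot}2+3{\cdot}1&1{\cdot}2\\
d&5&2&1&1\\ \hline
\text{sun}&\varnothing&A_1&2A_1&A_2&3A_1&A_2A_1&2A_2\\
m&1{\cdot}16&6{\cdot}8+3{\cdot}4&9{\cdot}4+6{\cdot}2&6{\cdot}4+6{\cdot}2+1{\cdot}1&2{\cdot}2&12{\cdot}2+9{\cdot}1&3{\cdot}1\\
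d&5&3&2&1&1&1&1\\ \hline
\text{kite}&\varnothing&A_1&2A_1,\,D_2\\
m&1{\cdot}4&6{\cdot}2&3{\cdot}1\\
d&2&1&1\\ \hline
\text{whirl}&\varnothing&A_1&D_2&2A_1,\,A_2&D_2A_1&D_3\\
m&1{\cdot}15&4{\cdot}7+4{\cdot}4&2{\cdot}3&4{\cdot}3+12{\cdot}2+2{\cdot}1&4{\cdot}1&4{\cdot}1\\
d&3&2&2&1&1&1\\ \hline
\text{bull}&\varnothing&A_1&2A_1,\,D_2&A_2&A_2A_1&D_2A_1\\
m&1{\cdot}4&2{\cdot}4+4{\cdot}2+1{\cdot}1&1{\cdot}4+4{\cdot}2+2{\cdot}1&4{\cdot}2+6{\cdot}1&4{\cdot}2&2{\cdot}1\\
d&10&5&3&1&1&2
\end{array}
\]}

To check the entries, recall that $|\mu(F',F)|$ is the M\"obius invariant of the simplified contraction $F/F'$. This invariant is multiplicative in direct sums, and equals $2^t$ for a graph built from an edge by successively attaching $t$ triangles along edges. The matroid of the kite is a direct sum of two triangles. That of the bull is a direct sum of two single elements and a pair of triangles with a common edge. The whirl has invariant $15$, and contracting one or two of the roots $e_1\pm e_3$, $e_2\pm e_4$ gives $7$ or $3$. All its other contractions are graphs of the kind just described.

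In the five cases the left side of~\eqref{eqEuler} equals
\begin{gather*}
10-18+9-2,\qquad 80-180+96+37-4-33+3,\qquad 8-12+3,\\
45-88+12+38-4-4,\qquad 40-85+42+14-8-4 .
\end{gather*}
Each of these numbers is $-1$, a contradiction.
\end{proof}

\section{The proof of Theorem~\ref{thmADE}}\label{secClass}

\subsection{Orientations}

An \emph{orientation} of $E$ is an odd function $\epsilon\colon E\to\{\pm1\}$, and we put $E^+=\epsilon^{-1}(1)$. It is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] If $\alpha,\beta\in E$ and $\alpha+\beta\in\Phi\setminus E$, then $\epsilon(\alpha)=\epsilon(\beta)$. Equivalently, if $\alpha,\beta\in E^+$ and $(\alpha,\beta)=1$, then $\alpha-\beta\in E$.
\item[(A2)] No three roots of $E^+$ have sum zero.
\end{itemize}
For graphs, orientations with property (A1) were studied by Skrien~\cite{Sk}, and the method of forcing signs goes back to Gallai's work on transitive orientations~\cite{Ga}. Inside a subsystem of type $A$ we write $ij$ for the root $e_i-e_j$, and $i\to j$ if $ij\in E^+$.

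\begin{lem}\label{lemOrient}
Every Hessenberg pattern has an admissible orientation. A $2$-generated pattern with an admissible orientation is Hessenberg.
\end{lem}

\begin{proof}
For the first claim take $E^+=E\cap\Phi_E^+$. For the second, we imitate the familiar formula for the height of a root. For $\gamma\in E^+$ put
\[
h(\gamma)=-h(-\gamma)=1+\#\{\{\alpha,\beta\}\subseteq E^+\mid\alpha+\beta=\gamma\}.
\]
By (A2), any triangle can be labelled so that $1\to2\to3$ and $1\to3$. Each subsystem $A_3$ containing it adds a vertex $p$, and
\[
h(13)-h(12)-h(23)=\sum\nolimits_p\bigl([1\to p\to3]-[1\to p\to2]-[2\to p\to3]\bigr),
\]
where brackets denote indicators. If $1\to p\to3$, then $2p\in E$ by (A1), and exactly one of the other two conditions holds. Conversely, each of those two conditions implies $1\to p\to3$ by (A1) and (A2). So $h$ is additive, hence linear, and it is positive on $E^+$.

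Let $\Pi$ consist of the elements of $E^+$ which are not sums of two elements of $E^+$. By (A1) their pairwise products are nonpositive. They lie in an open half-space, so they are linearly independent. Induction on $h$ gives $E\subseteq\Phi_{\pm\Pi}$. Thus $\Pi$ is a simple system of $\Phi_E$ for which $E^+$ is positive. If $\beta\in E^+$, $\alpha\in\Pi$ and $\beta-\alpha$ is a root, then $\beta-\alpha\in E$ by (A1). Hence $E^+$ is a lower ideal.
\end{proof}

\subsection{Patterns of small rank}

\begin{prop}\label{propSmall}
A pattern of rank at most five without forbidden flats is Hessenberg.
\end{prop}

\begin{proof}
We may assume that $\Phi_E$ is irreducible. In type $A$, the graph of $E$ has no induced claw, net, sun, or cycle of length at least four; such a cycle is not $2$-generated. By Roberts' theorem~\cite{Ro}, its vertices have a \emph{staircase order}: if $i<j<k$ and $ik$ is an edge, then so are $ij$ and $jk$. This says that $E$ is Hessenberg.

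Now let $\Phi_E=D_n$, where $n=4$ or $5$. Let $\Gamma$ be the connected graph on $[n]$ in which $ij$ is an edge if at least one of $e_i\pm e_j$ lies in $E$. The edge is \emph{double} if both do, and \emph{single} otherwise. Let $\Delta$ be the graph of double edges. Put $e_{-i}=-e_i$, and call signed indices $u,v$ adjacent if $e_u-e_v\in E$. We use three observations.
\begin{itemize}
\item[(a)] Signed indices with distinct absolute values determine a flat of type $A$. So they induce neither a claw nor a cycle of length at least four.
\item[(b)] If $ab,bc\in\Delta$, then $ac\in\Gamma$. Otherwise the flat on $a,b,c$ is not $2$-generated.
\item[(c)] $\Gamma$ is chordal. Indeed, an induced cycle of length at least four either lifts to signed indices, contrary to (a), or is a twisted cycle.
\end{itemize}

\textbf{I.} \emph{After changing signs of coordinates, all single edges have the form $e_i-e_j$.} Otherwise, take a shortest cycle of single edges with an odd number of edges $e_i+e_j$. All its chords are double. If its length is three or four, it spans a twisted cycle, a kite or a whirl. If its length is five, then by (c) it has consecutive vertices $a,b,c,d$ with $ac,ad\in\Delta$. Choose signs so that $ab,bc,cd$ have the form $e_i-e_j$. If $bd\notin\Gamma$, then $a$ is the centre of a claw with ends $b,-c,d$. If $bd\in\Delta$, then $a,d,-b,-c$ is an induced cycle. Both contradict (a).

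\textbf{II.} \emph{If $ab,cd\in\Delta$ are disjoint, then $ac\in\Delta$ or $bd\in\Delta$.} Suppose not. If $ad,bc\in\Gamma$, then $a,-b,-c,d$ is an induced cycle. So we may assume $bc\notin\Gamma$.

If $ad\in\Delta$, then $ac,bd\in\Gamma$ by (b). The flat on $a,b,c,d$ is then the whirl over the twisted cycle $e_a-e_c$, $e_a+e_d$, $e_b-e_d$, $e_a-e_d$. Thus $ad\notin\Delta$, and the first argument with $c,d$ interchanged shows that $ac,bd$ are not both in $\Gamma$. Hence $j\leqslant2$ edges join $\{a,b\}$ to $\{c,d\}$, and they are single.

If $j>0$, the flat on $a,b,c,d$ has rank four, $4+j$ pairs of roots and $j-1$ triangles, so it is not $2$-generated. If $j=0$, the fifth vertex is joined to both pairs. Then $E$ is a disjoint union of two flats of rank three, and every triangle lies in one of them. Additive functions form a space of dimension at least six, although $\rk E=5$. This proves II.

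Statement II says that $\Delta$ is a threshold graph; compare the role of these graphs in~\cite{ER}. Writing $\deg$ for the degree in $\Delta$, we get, for distinct $u,v,w$,
\begin{equation}\label{eqThr}
\deg u\geqslant\deg v,\quad vw\in\Delta\quad\Longrightarrow\quad uw\in\Delta .
\end{equation}
Let $V_2$ be the set of vertices of positive degree. It is nonempty by I, since $\Phi_E=D_n$. A vertex $z$ of maximal degree is joined in $\Delta$ to all other vertices of $V_2$. By (b), $V_2$ is a clique in $\Gamma$. Let $N[u]$ denote the closed neighbourhood of $u$ in $\Gamma$.

\textbf{III.} \emph{One can list $V_2$ as $u_1,\ldots,u_m$ with weakly increasing degrees and with $N[u_1]\supseteq\cdots\supseteq N[u_m]$.} Let $u,v\in V_2$. If $\deg u>\deg v$, choose $w\ne v$ with $uw\in\Delta$ and $vw\notin\Delta$. A vertex $t\in N[u]\setminus N[v]$ would lie outside $V_2$ and give a claw with centre $u$ and ends $v,t,-w$. So $N[u]\subseteq N[v]$.

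If the degrees are equal, suppose that there are $t\in N[u]\setminus N[v]$ and $t'\in N[v]\setminus N[u]$. They lie outside $V_2$ and are nonadjacent by (c). If $uv\in\Delta$, the flat on $t,u,v,t'$ is a twisted $4$-cycle. Otherwise $\deg z>\deg u$, so $z$ is adjacent to neither $t$ nor $t'$, and $E$ is the bull. This proves III.

\textbf{IV.} Put $V_1=N[u_1]\setminus V_2$, and let $V_0$ be the set of remaining vertices. The set $V_1$ is a clique: two nonadjacent vertices of it and $-w$, where $u_1w\in\Delta$, would be the ends of a claw at $u_1$. List $V_0$ first, then $V_1$ by increasing number of neighbours in $V_2$, and then $u_1,\ldots,u_m$. If $V_0$ is empty, this is a staircase order. Otherwise, since $|V_0|+|V_1|\leqslant3$, there are two cases.

If $V_1=\{l\}$, the neighbours of $l$ in $V_0$ form a clique by (a). Placing them last in $V_0$ gives a staircase order. If $V_1=\{l,l'\}$ and $V_0=\{t\}$, then $m=2$, and we need $t$ to be adjacent to the first vertex of $V_1$. This can be arranged unless, up to renaming, $l$ is adjacent to both $t$ and $u_2$ while $l'$ is adjacent to neither. That would be a claw at $l$.

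Renumber the vertices in this staircase order, and call $e_i\pm e_j$ positive for $i<j$. Condition (A2) is clear. Condition (A1) holds for two differences because the order is staircase, and for two sums because $V_2$ is a clique. For $e_v-e_u$ and $e_v+e_w$ with $v<u$ it follows from~\eqref{eqThr}. Now apply Lemma~\ref{lemOrient}.
\end{proof}

\subsection{Patterns of arbitrary rank}

In this subsection $E$ has no forbidden flats. We call a flat \emph{small} if its rank is at most five. Every small flat has an admissible orientation, by Proposition~\ref{propSmall}. We shall glue these orientations together.

A \emph{witness} for $\alpha\in E$ is a root $\delta\in E$ with $\alpha+\delta\in\Phi\setminus E$. A root $\alpha$ of a flat $F$ is \emph{active in $F$} if it has a witness in $F$; equivalently, $s_\alpha F\ne F$. Roots active in $E$ are simply called active, and the other roots of $E$ are \emph{inert}.

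\begin{con}
Consider a triangle with vertices $i,j,k$. A subsystem $A_3$ containing it adds a vertex $p$. We say that this subsystem \emph{marks} $i$ if the set of neighbours of $p$ in the triangle is $\{i\}$ or $\{j,k\}$. The vertex is \emph{marked in a flat $F$} if such a subsystem lies in the span of $F$. Marks have the following properties, where $F$ is any flat containing the triangle.
\begin{itemize}
\item[(M1)] The root $ij$ is active in $F$ if and only if $i$ or $j$ is marked in $F$. Indeed, both conditions say that some $p$ is adjacent to exactly one of $i,j$.
\item[(M2)] If $i$ is marked in $F$, then $\epsilon(ij)=\epsilon(ik)$ for every admissible orientation $\epsilon$ of $F$. For the neighbour set $\{i\}$, both signs equal $\epsilon(pi)$ by (A1). For $\{j,k\}$, the relations $j\to i\to k$ would force $p\to j\to k\to p$, contrary to (A2).
\item[(M3)] The three vertices are not all marked in $E$. Otherwise they are all marked in one small flat, and (M2) fails at the middle vertex of the oriented triangle.
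\end{itemize}
\end{con}

Let $\alpha,\beta$ be active roots with $(\alpha,\beta)=\pm1$. We define a sign $\sigma(\alpha,\beta)$, odd in each argument. If they do not lie in a common triangle, put $\sigma(\alpha,\beta)=-(\alpha,\beta)$. In a triangle, put $\sigma(ij,ik)=1$ if $i$ is marked in $E$, and $\sigma(ij,ik)=-1$ otherwise.

\begin{lem}\label{lemSigma}
\begin{enumerate}
\item If $\alpha,\beta$ are both active in a flat $F$, then $\sigma(\alpha,\beta)=\epsilon(\alpha)\epsilon(\beta)$ for every admissible orientation $\epsilon$ of $F$.
\item If $\gamma$ is inert, then $s_\gamma$ preserves $\sigma$, and $\sigma(\alpha,s_\gamma\alpha)=1$ for every active $\alpha$ not orthogonal to $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Outside triangles, (1) is (A1). Let $ij,ik$ be roots of a triangle which are active in $F$. If $i$ is marked in $F$, use (M2). Otherwise $j$ and $k$ are marked in $F$ by (M1). Then $i$ is the middle vertex by (M2), and it is unmarked in $E$ by (M3). This proves (1).

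The reflection $s_\gamma$ preserves $E$, hence $\sigma$. The roots $\alpha,\gamma$ lie in a triangle, where up to signs $\alpha=ij$ and $\gamma=jk$. By (M1), $j$ is unmarked and therefore $i$ is marked. Since $s_\gamma(ij)=ik$, this proves (2).
\end{proof}

Let $\mathcal G$ be the graph whose vertices are the active roots up to sign, two vertices being adjacent if they are not orthogonal. The \emph{sign} of a closed walk is the product of $\sigma$ along it. It does not depend on the choice of representatives.

\begin{prop}\label{propBalance}
Every closed walk in $\mathcal G$ is positive.
\end{prop}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_k$ be a shortest negative closed walk. It is a chordless cycle. By Lemma~\ref{lemSigma}(1),
\begin{equation}\label{eqStar}
\text{there is no small flat in which all the $\alpha_i$ are active.}
\end{equation}

\textbf{I. The case $k=3$.} If the roots are coplanar, adding three witnesses contradicts~\eqref{eqStar}. So up to signs they are $va,vb,vc$ in a subsystem $A_3$. If $ab\notin E$, or if $v$ is marked in the triangle $vab$, then at most one additional root makes both $va$ and $vb$ active. Adding a witness for $vc$ contradicts~\eqref{eqStar}. Therefore the whole $A_3$ lies in $E$, and $v$ is unmarked in its three triangles.

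Let $F$ be the flat spanned by this $A_3$ and a witness for $va$. By (M1), $a$ is marked in $F$ for both triangles $vab$ and $vac$. Thus $av,ab,ac$ are active in $F$, and by (M2) they have equal signs in an admissible orientation of $F$. Hence $\sigma(ab,ac)=1$, which means that $a$ is marked in the triangle $abc$. The same applies to $b$ and $c$, contrary to (M3).

\textbf{II. Triangles along the cycle.} Let $k\geqslant4$, and suppose that two consecutive roots, say $\alpha_2,\alpha_3$, lie in a triangle with third root $\beta$. Choose signs so that $\alpha_3=s_\beta\alpha_2$. The root $\beta$ has product $\pm1$ with each of $\alpha_1,\ldots,\alpha_4$. If it were active, the cycle would decompose into three closed walks of length three and the walk $\alpha_1,\beta,\alpha_4,\ldots,\alpha_k$ of length $k-1$. So $\beta$ is inert.

Suppose $k=4$, and let $F$ be the small flat spanned by the cycle and a witness for $\alpha_1$. Two consecutive roots which do not lie in a triangle are both active in $F$. Two which do are interchanged, up to sign, by a reflection preserving $F$. Going around the cycle, we find that all four roots are active in $F$, contrary to~\eqref{eqStar}.

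Thus $k\geqslant5$. With $\beta$ as above, put $\gamma=s_\beta\alpha_1$. The closed walk $\alpha_1,\alpha_2,\alpha_3,\gamma$ is positive by Lemma~\ref{lemSigma}(2). Hence $\alpha_1,\gamma,\alpha_3,\ldots,\alpha_k$ is negative. But $(\gamma,\alpha_4)=\pm1$, so this walk splits into two shorter ones, a contradiction. We conclude that no two consecutive roots lie in a triangle.

\textbf{III. The flat of the cycle.} Now $\sigma(\alpha_i,\alpha_{i+1})=-(\alpha_i,\alpha_{i+1})$ for all $i$. Since the cycle is negative, after changes of signs its Gram matrix is that of
\[
\alpha_i=e_i-e_{i+1}\quad(i<k),\qquad\alpha_k=e_k+e_1 .
\]
Let $F$ be the flat it spans. We show that $F=\{\pm\alpha_i\}$, which is forbidden. The roots of $\Phi$ in this span form a simply laced system of rank $k$ containing $D_k$. This system is $D_k$, or $E_8$ with $k=8$.

Call $\pm e_a\pm e_b$ a \emph{diagonal} if $a,b$ are not cyclically consecutive. An active diagonal would split our cycle into two closed walks of length three and two of length less than $k$. Suppose that a diagonal on $a,b$ is inert. As $k\geqslant5$, some cyclic neighbour $c$ of $a$ is not a neighbour of $b$. Reflecting in this diagonal the root of the cycle supported on $a,c$ gives an active diagonal. So $F$ has no diagonals. Its other integral roots can only be the \emph{partners} of the $\alpha_i$, obtained by changing the sign of one coordinate.

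Let $k=8$, and let $\beta\in F$ have coordinates $\pm\frac12$. The set $I=\{i\mid(\beta,\alpha_i)\ne0\}$ has odd size, because $\sum\alpha_i=2e_1$. For nonconsecutive $i,j\in I$, the vertices $\alpha_i,\alpha_j$ have a common neighbour in $\mathcal G$: it is $\beta$ if $\beta$ is active, and $s_\beta\alpha_i$ otherwise. By minimality of $k$, the cyclic distance between $i$ and $j$ is at most two. So $I=\{i\}$ or $I=\{i-1,i,i+1\}$, and we say that $\beta$ is \emph{centred} at $i$. The set $I$ determines $\pm\beta$. The coordinate sum of $\beta$ is $\pm(i-4)$ for $i\leqslant7$, and it is $\pm4$ or $\pm2$ for $i=8$.

Suppose that $F\ne\{\pm\alpha_i\}$. After a cyclic renumbering, $F$ contains the partner of $\alpha_k$ or a root centred at $4$. Consider the flat $F'$ spanned by $\alpha_1,\ldots,\alpha_{k-1}$; it consists of the roots of $F$ with coordinate sum zero. Up to signs, its remaining roots form a nonempty subset of $\{e_1-e_k,\ \beta_0,\ \beta_0-\alpha_4\}$. Here $\beta_0=\frac12(1,1,1,1,-1,-1,-1,-1)$, and the last two roots occur only for $k=8$. The only possible triangle in $F'$ is $\pm\{\alpha_4,\beta_0-\alpha_4,\beta_0\}$. The odd function equal to $0$ on the $\alpha_i$ and to $1$ on the remaining listed roots is additive and not linear. This contradicts the assumption that $F'$ is $2$-generated.
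\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmADE}]
Assume (5). By Proposition~\ref{propBalance}, the active roots can be oriented so that $\epsilon(\alpha)\epsilon(\beta)=\sigma(\alpha,\beta)$ on every edge of $\mathcal G$. Orient the inert roots by a generic linear function. The two roots in (A1) are active, so (A1) holds by the definition of $\sigma$. If a triangle has a marked vertex $i$, then $\epsilon(ij)=\epsilon(ik)$. If it has none, all its roots are inert. In both cases it satisfies (A2). Lemma~\ref{lemOrient} now gives (6).

Lemma~\ref{lemHessProj} gives $(6)\Rightarrow(3)$. The affine paving and Lemma~\ref{lemTwin} give $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is clear. The action is $2$-independent, so Theorem~\ref{thmFaces} and Proposition~\ref{propAMS}, applied to each component with a fixed point, give $(1)\Rightarrow(4)$. Finally, $(4)\Rightarrow(5)$ is Proposition~\ref{propObstr}.
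\end{proof}

\section{Root systems with two lengths}\label{secCounter}

Throughout this section $\lambda$ is any generic element, and $M'=M'_{E,\lambda}$. By Lemma~\ref{lemTwin}, formality may be checked on $M'$.

\subsection{Type $B$}

A point of $SO(2n+1)/T$ is a sequence of mutually orthogonal oriented planes $P_1,\ldots,P_n$. We denote by $v$ their positively oriented unit normal, and by $v_0$ a unit vector in the kernel of the skew operator $\lambda$.

\begin{prop}\label{propB2}
In type $B_2$, formality over $\Qo$ implies that $M'$ is projective.
\end{prop}

\begin{proof}
Up to $W$, there are two patterns which are not Hessenberg. The first consists of the short roots. Its cluster-permutohedron is connected of rank two and has a disconnected $1$-skeleton. By Theorem~\ref{thmFaces} and Proposition~\ref{propAMS}, the manifold is not formal.

The second is $\Phi\setminus\{\pm e_1\}$, for which $M'=\{\lambda v\in P_2\}$. Consider the $T$-invariant vector fields
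\[
\eta_s(v)=(1-s)\lambda v+s\bigl(v_0-(v_0,v)v\bigr),\qquad0\leqslant s\leqslant1,
\]
on $S^4$. The two summands are orthogonal, so the only zeros are $\pm v_0$. They are nondegenerate, the derivative being $(1-s)\lambda\mp s$. Hence the $P_1$-component of $\eta_s(v)$ vanishes transversally on $G/T$ for every $s$: away from $\pm v_0$ one rotates the planes, and at $\pm v_0$ one moves $v$. By Ehresmann's theorem the zero sets are equivariantly diffeomorphic. For $s=1$ we get $\{v_0\perp P_1\}$, the preimage in $G/T$ of a smooth invariant hyperplane section of the three-dimensional quadric.
\end{proof}

\begin{prop}\label{propB3}
Let $G=SO(7)$ and $E=\Phi\setminus\pm\{e_1,\,e_1\pm e_3\}$. Then $H^{\odd}(M';\Qo)=0$, and $M'$ is not projective.
\end{prop}

\begin{proof}
We use rational coefficients. The twin is given by $\lambda P_1\subseteq P_1+P_2$. It is an oriented $S^2$-bundle over the $10$-manifold $Y$ of such pairs $(P_1,P_2)$. Let $\bar Y$ be obtained from $Y$ by forgetting the orientation of $P_2$, and put $U=(P_1+P_2)^\perp$. The tangent bundle of $\bar Y$ is stably isomorphic to $(P_1\otimes P_2)\oplus(P_2\otimes U)$, so $w_1(\bar Y)=w_1(P_2)$. Thus $Y$ is the orientation cover of $\bar Y$, and $H^i(Y)\cong H^i(\bar Y)\oplus H_{10-i}(\bar Y)$. It suffices to prove that $H^{\odd}(\bar Y)=0$.

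Project $\bar Y$ to the Grassmannian $Q$ of oriented planes $P_1$, which is a complex quadric of dimension five. The fibre is a point, $\Ro P^3$, or the Grassmannian of planes in $\Ro^5$, according as $\dim(P_1+\lambda P_1)$ is $4$, $3$ or $2$. So $\bar Y$ is connected. It is nonorientable, because $w_1(P_2)\ne0$ on the fibres $\Ro P^3$. The third kind of fibre occurs over six points and has cohomology in degrees $0$ and $4$. Hence all terms of odd total degree in the Leray spectral sequence lie in the row
\[
E_2^{p,3}=H^p_c(\Sigma;\mathcal O),
\]
where $\Sigma$ is the locus $\dim(P_1+\lambda P_1)=3$, and $\mathcal O$ is the orientation system of the bundle $P_1+\lambda P_1$.

For $\theta\in S^1$ and a unit vector $x\perp v_0$, let $P_1$ have the oriented basis
\[
u=\cos\theta\,v_0+\sin\theta\,x,\qquad\lambda x .
\]
Then $P_1+\lambda P_1=\langle u,\lambda x,\lambda^2x\rangle$. This space is three-dimensional except on the six circles where $\cos\theta=0$ and $x$ is an eigenvector of $\lambda^2$. A plane in $\Sigma$ contains a unique line $\Ro u$ with $\lambda u\in P_1$. It follows that $\Sigma$ is the quotient of $S^1\times S^5$, with these circles removed, by the involution $(\theta,x)\mapsto(\pi-\theta,-x)$.

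This involution negates $u$, $\lambda x$ and $\lambda^2x$, so it reverses the orientation of their span. It acts trivially on the cohomology of the six circles. Therefore $H_c^*(\Sigma;\mathcal O)$ is the anti-invariant part of $H^*(S^1\times S^5)$, which is $\Qo$ in degrees $1$ and $6$ and zero otherwise. The only term of odd total degree is thus $E_2^{6,3}=\Qo$. Since $H^{10}(\bar Y)=0$, the term $E_2^{10,0}=\Qo$ must be killed, and the only possible source is $E_2^{6,3}$. Hence $H^{\odd}(\bar Y)=0$.

If $M'$ were projective, so would be the fixed set of $\diag(-1,\ldots,-1,1)\in T$. This set consists of two twins for the group $SO(6)$ and the pattern $\pm\{e_1\pm e_2,\,e_2\pm e_3\}$; transversality passes to fixed sets. That pattern is not $2$-generated, which contradicts Theorem~\ref{thmADE}.
\end{proof}

\subsection{Type $C$}

\begin{prop}\label{propC3}
Let $G=Sp(3)$ and $E=\Phi\setminus\{\pm e_1\pm e_3\}$. Then $M'$ has no odd cohomology over any field, and it is not projective.
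\end{prop}

\begin{proof}
The space $M_E$ consists of the tridiagonal quaternionic skew-Hermitian matrices. So $M'$ is an $(S^2)^3$-bundle over the $8$-manifold of quaternionic flags
\[
Y=\{V_1\subset V_2\subset\mathbb H^3\mid\lambda V_1\subseteq V_2\}.
\]
The matrix $\lambda^2$ is real diagonal with distinct entries. On the quaternionic flag manifold, $\exp(t\lambda^2)$ is the gradient flow of a Morse function whose critical points are the coordinate flags~\cite{DKV}. This flow preserves $Y$. At each coordinate flag it acts by real scalars on the two quaternionic lines which form the tangent space of $Y$. So the function restricts to a Morse function on $Y$ with indices divisible by four. The invariant spheres connect its critical points, and therefore $Y$ is $3$-connected.

Consequently $M'$ is connected, has no odd cohomology, and $H^2(M';\Ro)=H^2(G/T;\Ro)$. Write the elements of this space as $\omega_a=\sum a_ix_i$, where $x_i$ is the class of the weight $e_i$.

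Suppose that $M'$ is projective. Its irreducible invariant curves are the spheres joining $wT$ to $ws_\alpha T$ for $\alpha\in E$, and $\omega_a$ has degree $\pm(a,\alpha^\vee)$ on such a sphere. These curves generate the cone of effective curves, since effective cycles are rationally equivalent to invariant effective cycles~\cite{Hi}. By the affine paving, $H^2$ is spanned by divisors. Kleiman's criterion now shows that the ample cone is a whole chamber of the arrangement $\{\alpha^\perp\mid\alpha\in E\}$. On this chamber $\omega_a^7\ne0$.

On the other hand, $M'$ is the transversal zero set of a section of a bundle with Euler class $\pm(x_1^2-x_3^2)$. The integral $\int_{G/T}\omega_a^9$ is a nonzero multiple of the product of positive roots $a_1a_2a_3\prod_{i<j}(a_i^2-a_j^2)$. Applying $\partial_1^2-\partial_3^2$, we find that $\int_{M'}\omega_a^7$ is a multiple of $a_1a_2a_3\,q(a_1^2,a_2^2,a_3^2)$, where
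\[
q(u)=3(u_1^2-2u_2^2+u_3^2)+10(u_1u_2-2u_1u_3+u_2u_3).
\]
A chamber is specified by the signs of the $a_i$, of $u_1-u_2$ and of $u_3-u_2$. If $u_1>u_2$ on it, the values $q(1,0,0)=3$ and $q(2,1,1)=-1$ are attained on its closure. The case $u_3>u_2$ is symmetric. In the remaining case we have $q(1,2,1)=2$ and $q(1,3,1)=-8$. So $\omega_a^7$ vanishes somewhere in every chamber, a contradiction.
\end{proof}

\subsection{Type $G_2$}

Write the short roots as $\pm e_i$, with $e_1+e_2+e_3=0$. Put $a=e_1-e_2$, $b=e_2-e_3$ and $c=e_3$.

\begin{prop}\label{propG2}
Let $G=G_2$ and $E=\pm\{a,b,c\}$. Then $M'$ has no odd cohomology over any field, and it is not projective.
\end{prop}

\begin{proof}
Let $K=SU(3)$ be the stabilizer of a $T$-fixed unit vector $v_0\in\Ro^7$, so that $G/K=S^6$ and $\g=\kk\oplus\Co^3$. For $g\in Z$, write $A=\Ad_{g^{-1}}\lambda=(H,z)$. Here $H$ is tridiagonal and $z=(0,0,z_3)$. Consider the function $f(gT)=(gv_0,v_0)$ on $M'$. We have $z=0$ if and only if $gv_0=\pm v_0$. We claim that $f$ has no critical points with $z\ne0$.

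If $H_{23}\ne0$, then $[\kk,A]+M_E=\g$: the group $K$ moves $z_1,z_2$, and the stabilizer of $z$ moves $H_{13}$. So $M'\to S^6$ is a submersion at $gT$. If $H_{23}=0$, then $A$ lies in the Lie algebra of the product $G_cG_a$ of two commuting subgroups. Hence $g\in nG_cG_a\subseteq Z$ for some $n\in N_G(T)$. This coset maps submersively onto a great $2$-sphere through $\pm v_0$, on which the height function is critical only at $\pm v_0$. The claim follows.

The set $z=0$ is the twin $M'_0$ of the Hessenberg pattern $\pm\{a,b\}$. It consists of two permutohedral toric surfaces, cut out transversally in $M'$ by $z_3=0$. So $f$ is a Morse--Bott function with these two critical manifolds, of indices $0$ and $2$. Thus $M'$ is connected and has no odd cohomology.

Suppose that $M'$ is projective. We compare weights, in the spirit of Tolman~\cite{To}. The complex tangent weights at $wT$ form a set $wE_w^+$, where $E_w^+$ is an orientation of $E$. At the two ends of the invariant sphere from $wT$ to $ws_\alpha T$, the weights along the sphere are opposite, and the sets of normal weights agree modulo $w\alpha$. Modulo any one of $a,b,c$, the other two have different lengths. Hence $E_w^+=E^+_{ws_\alpha}$, and $E^+=E_w^+$ does not depend on $w$.

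A connected variety has exactly one open Bia\l ynicki-Birula cell. So $E^+$ is positive on exactly one Weyl chamber and contains its simple roots, which must be $\pm\{b,c\}$. As $a=-2b-3c$, we get $E^+=\pm\{-a,b,c\}$. Now $M'_0$ is the fixed set of the centre of $K$, so it is a smooth subvariety. The roots $-a,b$ are both positive on two chambers of $A_2$. Thus a connected component of $M'_0$ has two open cells, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConj}]
The positive cases are Theorem~\ref{thmADE} and Proposition~\ref{propB2}. Every other irreducible root system has a Levi subsystem of type $B_3$, $C_3$ or $G_2$. For $C_n$ and $F_4$ we choose $C_3$. Place in this subsystem the pattern of Proposition~\ref{propB3}, \ref{propC3} or~\ref{propG2}. Its twin is a disjoint union of translates of the manifolds considered there, so it is not projective. Lemma~\ref{lemTwin} gives the asserted formality.
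\end{proof}

\begin{rem}
The second pattern in the proof of Proposition~\ref{propB2} and the pattern of Proposition~\ref{propG2} are formal and not Hessenberg. So the equivalence of (1) and (6) in Theorem~\ref{thmADE} holds for all patterns only if $\Phi$ is simply laced.
\end{rem}

Two questions are not settled here. We have not listed the formal patterns outside the simply laced types, and for the counterexample in type $B$ we claim only rational formality.

\begin{probl}
Describe all pairs $(E,\lambda)$ for which $M_{E,\lambda}$ is equivariantly formal in types $B$, $C$, $F_4$ and $G_2$.
\end{probl}

\begin{probl}
In type $B_n$, $n\geqslant3$, does equivariant formality over $\Zo$ imply that the twin is projective?
\end{probl}

\end{document}
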